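# On the rate and range of suppression of topological transitions in quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the weight that quantum matter gives to a topological transition in which a four-dimensional region of size $\epsilon$ and arbitrary topology shrinks to regular points. The weight is a power $\epsilon^\kappa$, and we find $\kappa$ exactly for interacting conformal theories and for massive scalar, Dirac and Proca fields. Scalar and Yukawa interactions change it by at most powers of $\ln\epsilon$ at every order of perturbation theory. In the absence of Proca fields, every pinch or handle has $\kappa\ge4a$, where $a$ and $c$ denote the usual trace anomaly coefficients. For such matter $\kappa$ is positive for all topological transitions of positive Yamabe type if and only if $c\ge a$. For $c\ge 6a/5$ we obtain the uniform bound $\kappa\ge\min(4a,3c-2a)$, which is optimal for bosonic matter. Suppression is not a property of all local fields: a Proca field enhances the pinch of $S^1\times S^3$ to the no-boundary sphere as $\epsilon^{-3/10}$.

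## 1. Introduction

The sum over topologies in Euclidean quantum gravity has no classical barrier against small topological features, because the Einstein action of a region of size $\epsilon$ is of order $\epsilon^2$. Wormhole solutions can even pinch off into no-boundary instantons with a continuous classical weight [1]. It is therefore natural to look for suppression of such transitions in the quantum theory.

One mechanism is known in the cosmology driven by a conformal field theory (CFT). There the trace anomaly removes the Hartle-Hawking sphere, regarded as a pinched $S^1\times S^3$, from the statistical sum [2]. Barvinsky [3] argued that the effect extends to all local fields. He represented the pinch by the junction condition $\phi(x_+)=\phi(x_-)$ and showed that the constrained one-loop integral vanishes. His paper points out three limitations. The junction condition and the anomaly give different rates, the argument stops at one loop, and it does not cover handles or other topologies.

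Here we address these questions by following the transition through smooth geometries $M_\epsilon$. They are obtained by attaching to a closed spacetime $M$ an asymptotically Euclidean "bubble" $B$ of arbitrary topology, scaled down to size $\epsilon$. Matter may consist of a unitary CFT, free scalars with general masses and curvature couplings, $N_D$ massive Dirac fields and $N_P$ Proca fields. Under the stability and nonvanishing conditions of Sects. 3 and 4, its renormalized statistical sum is

$$
|Z(M_\epsilon)|=\epsilon^{\,\kappa+o(1)},\qquad \kappa=A(B)+N_D\,n_{1/2}-N_P\,n_1, \tag{1.1}
$$

$$
A(B)=\frac1{16\pi^2}\int_B d^4x\,g^{1/2}\,\big(c\,W^2-a\,E+\sigma R^2\big). \tag{1.2}
$$

Here $W^2=W_{\mu\nu\alpha\beta}W^{\mu\nu\alpha\beta}$ is the squared Weyl tensor and $E$ is the Gauss-Bonnet invariant. The integers $n_{1/2}$ and $n_1$ count spinor and vector zero modes on $B$. Our main result concerns the sign of $\kappa$: *for $N_P=0$, the exponent is positive for every topologically nontrivial bubble of positive Yamabe type if and only if $c\ge a$.*

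Several ingredients come from earlier work. The dependence of an instanton weight on its size through the anomaly and zero modes goes back to 't Hooft [4], and for a global rescaling of a gravitational instanton to [5]. Bubbles were introduced in [6], and the expansion of a wormhole in states on $S^3$ in [7]. For the scalar Laplacian, Sher [8] found the determinant under conic degeneration, including a constant term that we do not compute. Determinants on long cylinders were studied in [9]. For one end and $\sigma=0$, the inequality $A>0$ is the condition of Chang and Yang for extremizing determinants in a conformal class [10], and in that setting it follows from a theorem of Gursky [11].

To our knowledge the new results are the law (1.1) in this generality, its multi-loop extension, the necessary and sufficient criterion with its uniform bound, and the examples of enhancement.

Sect. 2 defines the geometries. Sects. 3 and 4 derive (1.1) for conformal and nonconformal fields, and Sect. 5 treats higher loops. Sect. 6 establishes the criterion. Sect. 7 compares the result with the junction condition and states its limits.

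## 2. Topological transitions as limits of smooth geometries

All manifolds are oriented, and they are spin when fermions are present. The spacetime $M$ is closed and may be disconnected. It has $k$ marked points with disjoint neighborhoods in which

$$
g_M=e^{2\omega(x)}dx^2,\qquad |x|<2,\qquad \omega=O(|x|^2).
$$

A *bubble* $B$ is a connected manifold consisting of a compact part and $k$ disjoint ends, on each of which

$$
g_B=e^{2\nu(y)}dy^2,\qquad |y|>\tfrac12,\qquad \partial^j\nu=O(|y|^{-2-j}).
$$

Adding the points $y=\infty$ gives a closed conformal manifold $\hat B$. We call $B$ *trivial* if $k=1$ and $\hat B$ is diffeomorphic to $S^4$.

Delete the regions $|x|<1$ from $M$ and $|y|>1$ from $B$, and call the remainders the two cores. Give the core of $B$ the metric $\epsilon^2g_B$. Join the cores by $k$ necks $\epsilon\le|x|\le1$, with $x=\epsilon y$ and metric

$$
g_\epsilon=e^{2f}dx^2,\qquad f=\vartheta\,\omega(x)+(1-\vartheta)\,\nu(x/\epsilon). \tag{2.1}
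$$

Here $\vartheta$ is a fixed smooth function of $|x|/\sqrt\epsilon$ that rises from 0 to 1 between the arguments 1 and 2. This defines $M_\epsilon$. Local counterterms with up to four derivatives stay bounded as $\epsilon\to0$, so $\kappa$ is independent of the renormalization scheme.

The simplest example is the scalar-flat throat [7]

$$
g_B=\Big(1+\frac{\ell^2}{|y|^2}\Big)^2dy^2=4\ell^2\cosh^2\!v\,(dv^2+d\Omega_3^2),\qquad |y|=\ell e^v,\quad \ell<\tfrac12, \tag{2.2}
$$

with $k=2$ and $\hat B=S^4$. Attached at the poles of $M=S^4$, it describes the pinch of $S^1\times S^3$ considered in [3]. Attached at any two points of a connected $M$, it is a handle. Sects. 3–5 do not use connectedness of $B$, so the exponents of several bubbles add.

Put $L=\ln(1/\epsilon)$ and $u=\ln|x|\in[-L,0]$. On the necks define the local scale $\rho=e^f|x|$. Extend it to the cores as $\rho_M$ and $\epsilon\rho_B$, where $\rho_M$ and $\rho_B$ are fixed positive functions equal to $e^\omega|x|$ and $e^\nu|y|$ in the respective charts. The metric

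$$
\tilde g=\rho^{-2}g_\epsilon
$$

then consists of two cores independent of $\epsilon$, joined by $k$ exact cylinders $du^2+d\Omega_3^2$ of length $L$. The following estimates hold with all $\tilde g$-derivatives:

$$
f-\nu=O(e^{2u}),\qquad f-\omega=O(e^{-2(u+L)}),\qquad f=O(h),\qquad h\equiv e^{2u}+e^{-2(u+L)}. \tag{2.3}
$$

The coefficients in (1.2) are sums over fields. A CFT has $a,c>0$ and $\sigma=0$. The free field values are [12]

| field | $a$ | $c$ | $\sigma$ |
|---|---|---|---|
| real scalar | $1/360$ | $1/120$ | $\frac12(\xi-\frac16)^2$ |
| Dirac | $11/360$ | $1/20$ | $0$ |
| Maxwell | $31/180$ | $1/10$ | $0$ |
| Proca | $7/40$ | $13/120$ | $1/72$ |

Let $\chi$ be the Euler number of $\hat B$, and let $w=(16\pi^2)^{-1}\int W^2$. The Gauss-Bonnet theorem gives $\int_BE=32\pi^2(\chi-2k)$, because each end removes a ball and also supplies a unit surface term. Hence

$$
A(B)=c\,w+2a\,(2k-\chi)+\frac{\sigma}{16\pi^2}\int_BR^2. \tag{2.4}
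$$

## 3. The anomaly and the suppression rate for interacting conformal fields

We use two standard properties of a unitary CFT, neither of which refers to weak coupling.

The first is the Weyl anomaly. Under $\delta g=2\,\delta\varphi\,g$,

$$
\delta\ln Z=\int\delta\varphi\,\mathcal A,\qquad 
\mathcal A=\frac{g^{1/2}d^4x}{16\pi^2}\,\big(cW^2-aE+\alpha\Box R\big). \tag{3.1}
$$

The second is the composition law on $S^3$. A cylinder of length $L$ acts as $e^{-LH}$, where $H$ has a discrete spectrum and a unique ground state $|0\rangle$ of energy $\mathcal E$. This state is created by a ball. We assume that the theory is stable on the geometry, in the sense that the two cores, extended if necessary by a fixed length of cylinder, define normalizable states.

Integrating (3.1) along $g_s=\rho^{-2s}g_\epsilon$ gives

$$
\ln Z=\ln\tilde Z+\int_0^1ds\int_{M_\epsilon}\ln\rho\;\mathcal A_s, \tag{3.2}
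$$

where $\tilde Z$ is the statistical sum in the metric $\tilde g$.

For $f=0$ the neck metric $g_s$ is the cone $|x|^{-2s}dx^2$, on which $W=E=\Box R=0$. Thus $\mathcal A_s=O(h)\,du\,d\Omega_3$ on the necks. The core of $M$ and the half-necks $u>-L/2$ contribute $O(1)$ to (3.2), since $\int|u|e^{2u}du$ converges.

On the remaining part write $\ln\rho=-L+\ln\rho_B$. The second term contributes $O(1)$ for the same reason. The first contributes $-L\int_B\mathcal A_s+O(\epsilon L)$, with the density now evaluated in the metric $\rho_B^{-2s}g_B$.

The $W^2$ density is independent of $s$, while the integrals of $E$ and $\Box R$ change only by surface terms. These are evaluated on the asymptotic cone and are the same for every end of every bubble. So $\int_B\mathcal A_s=A(B)+kJ(s)$ with a universal function $J$, and

$$
\ln Z=\ln\tilde Z-\big(A(B)+k\bar J\,\big)L+O(1),\qquad \bar J=\int_0^1J(s)\,ds. \tag{3.3}
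$$

The composition law gives

$$
\tilde Z=\langle M|\,e^{-L(H_1+\dots+H_k)}\,|B\rangle
=e^{-k\mathcal EL}\big(\langle M|0\rangle\langle0|B\rangle+o(1)\big). \tag{3.4}
$$

Now take $B=\mathbb R^4$, and let $M$ be a conformally round sphere that is flat near its marked point. Then $M_\epsilon$ is isometric to $M$ for all $\epsilon$, $A(B)=0$, and both overlaps are nonzero. Equations (3.3) and (3.4) therefore force

$$
\mathcal E+\bar J=0. \tag{3.5}
$$

As a check, direct evaluation of the surface terms gives $J=-a(2-3q+q^3)-\frac32\alpha q(1-q^2)$ with $q=1-s$. Hence $\mathcal E=\frac34a+\frac38\alpha$. A conformal scalar has $\alpha=1/180$, and this is its known Casimir energy $1/240$.

Combining (3.3)–(3.5), we obtain

$$
|Z(M_\epsilon)|\le C\,\epsilon^{A(B)}. \tag{3.6}
$$

The overlaps in (3.4) are nonzero multiples of $Z(M)$ and $Z(\hat B)$. If these do not vanish, the opposite inequality also holds with another constant, which gives (1.1).

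For the throat (2.2), $A=4a$. In the notation of [3], $\beta=2a$, so we recover the factor $\epsilon^{2\beta}$ per pinch found there in minisuperspace.

## 4. The suppression rate for massive and nonconformal fields

Consider $F=F^0+m^2$, where $F^0$ is the scalar operator $-\Box+\xi R$, the squared Dirac operator $-\Box+R/4$, or the Hodge Laplacian $\Delta_1$ on one-forms. With zeta-regularized determinants, a scalar contributes $({\rm Det}\,F)^{-1/2}$ and a Dirac field contributes $({\rm Det}\,F)^{1/2}$. A Proca field contributes [13]

$$
{\rm Det}(\Delta_1+m^2)^{-1/2}\;{\rm Det}(-\Box+m^2)^{1/2}.
$$

For Dirac and Proca fields we require only $m>0$. For scalars we require stability. This means that $F>0$ on $M$ and that, for some $\delta>0$ and all compactly supported $\phi$,

$$
\int_B\phi F^0\phi\ \ge\ \delta\int_B\phi^2/\rho_B^2. \tag{4.1}
$$

By Hardy's inequality, (4.1) holds whenever $\xi R\ge0$ on $B$. We define a *zero mode* as a solution of $F^0\psi=0$ on $B$ with $\psi/\rho_B\in L^2$, and denote the number of independent zero modes by $n$. Stable scalars have $n=0$.

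**Passage to the cylinder.** This step does not need conformal invariance. Write $F=-\Box+R/6+P$. The operator

$$
F_s=\rho^{3s}F\rho^{-s}=-\Box_s+R_s/6+\rho^{2s}P
$$

is self-adjoint in the metric $g_s$, with the bundle connection and fiber metric held fixed. It has the same spectrum as $\rho^{2s}F$, so

$$
\partial_s\,{\rm Tr}\,F_s^{-z}=-2z\,{\rm Tr}\big(\ln\rho\;F_s^{-z}\big).
$$

Differentiation at $z=0$ gives (3.2) for $Z=({\rm Det}\,F)^{-1/2}$. The density is now the heat kernel coefficient [12]

$$
\mathcal A=\frac{g^{1/2}d^4x}{16\pi^2}\,{\rm tr}\Big(\frac{W^2}{120}-\frac E{360}+\frac{\mathcal R_{\mu\nu}\mathcal R^{\mu\nu}}{12}+\frac{P^2}2+\frac{\Box R}{180}-\frac{\Box P}6\Big), \tag{4.2}
$$

evaluated for $F_s$, where $\mathcal R_{\mu\nu}$ is the bundle curvature.

The $W^2$, $\mathcal R^2$ and $P^2$ densities do not depend on $s$. The mass enters only through $m^2\rho^2$, which is $O(e^{2u})$ on the necks and $O(\epsilon^2)$ on the core of $B$. The derivation of (3.3) therefore applies unchanged. In it $A(B)$ is replaced by $A_F$, the integral of (4.2) over $B$ at $m=0$.

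It remains to find the determinant of $\tilde F=F_1$. On the necks, in the frame $e^{-f}\partial/\partial x^\mu$, (2.3) gives

$$
\tilde F=F_c+O(h),\qquad F_c=-\partial_u^2-\nabla^2_{S^3}+1\ \ge\ 1. \tag{4.3}
$$

Here $F_c$ acts on each component separately, and the error refers to the coefficients of the operator.

**Small eigenvalues.** As $L\to\infty$, the operator $\tilde F$ tends on the two sides to operators $\tilde F_M$ and $\tilde F_B$ on manifolds with infinite cylindrical ends. Both are nonnegative, and by (4.3) their essential spectrum starts at 1.

The operator $\tilde F_M$ is strictly positive, because on $M$

$$
\int\psi F\psi\ge C\|\psi\|^2_{H^1}\ge C'\int|\psi|^2/\rho_M^2
$$

by Hardy's inequality. The kernel of $\tilde F_B$ consists of the zero modes multiplied by $\rho_B$. Thus $n$ is finite, and there is a $\lambda_0>0$ such that neither operator has nonzero spectrum below $2\lambda_0$.

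Choose a partition $\theta_M^2+\theta_B^2=1$ that varies only in the middle thirds of the necks, with gradients $O(1/L)$. Then

$$
\langle\psi,\tilde F\psi\rangle=\sum_{i=M,B}\langle\theta_i\psi,\tilde F\theta_i\psi\rangle-O(L^{-2})\|\psi\|^2 .
$$

On the support of $\theta_i$ the coefficients of $\tilde F$ converge uniformly to those of $\tilde F_i$. If $\theta_B\psi$ is orthogonal to the kernel of $\tilde F_B$, the right side is therefore at least $\lambda_0\|\psi\|^2$ for large $L$. This imposes $n$ linear conditions, so at most $n$ eigenvalues lie below $\lambda_0$. In particular, a stable scalar has $F>0$ on $M_\epsilon$, as was needed above.

Since the essential spectrum starts at 1, elements of the kernel of $\tilde F_B$ and their derivatives decay as $e^{-\gamma(u+L)}$ for every $\gamma<1$ [14]. Cut them off in $-2<u<-1$ and use them as trial functions. The cutoff contributes $O(\epsilon^{2\gamma})$ to the quadratic form. By (2.3), the difference $\tilde F-\tilde F_B$ contributes at most a constant times

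$$
\epsilon^2+\int_{-L}^0du\;e^{2u}e^{-2\gamma(u+L)}=O(\epsilon^{2\gamma}).
$$

So $n$ eigenvalues are $O(\epsilon^{2\gamma})$ for every $\gamma<1$. For spinors and one-forms we also have $F^0\ge0$ on $M_\epsilon$, whence $\tilde F\ge m^2\rho^2\ge C\epsilon^2$. Thus exactly $n$ eigenvalues lie below $\lambda_0$, and each equals $\epsilon^{2+o(1)}$.

**The remaining spectrum.** Let $K(t)$ be the heat trace of $\tilde F$ with these $n$ eigenvalues omitted. Let $K_c(t)$ be the heat trace of $F_c$ per unit length. The geometry of $\tilde g$ and the coefficients of $\tilde F$ are uniformly bounded, and the volume is $O(L)$. Hence

$$
K(t)=K_0t^{-2}+K_1t^{-1}+K_2+O(Lt),\qquad t\le1.
$$

By locality of the heat kernel and (4.3), $K(t)/L\to kK_c(t)$ at each fixed $t$. The local coefficients $K_j/L$ likewise converge to those of $kK_c$. For $t\ge1$ we have $K(t)\le K(1)e^{-\lambda_0(t-1)}$. We may therefore divide

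$$
\zeta'(0)=\int_0^1\frac{dt}t\Big(K-\frac{K_0}{t^2}-\frac{K_1}t-K_2\Big)+\int_1^\infty\frac{dt}t\,K-\frac{K_0}2-K_1+\gamma_EK_2
$$

by $L$ and apply dominated convergence. The limit is $-2k\mathcal E$, with a constant $\mathcal E$ determined by $F_c$ alone. Restoring the small eigenvalues,

$$
-\tfrac12\ln{\rm Det}\,\tilde F=(n-k\mathcal E)L+o(L).
$$

The flat bubble has $n=A_F=0$ and again gives (3.5). Thus

$$
({\rm Det}\,F)^{-1/2}=\epsilon^{\,A_F-n+o(1)}. \tag{4.4}
$$

Multiplying these factors with the powers appropriate to each field proves (1.1).

**Zero modes and the Proca field.** The decay found above permits integration by parts on $B$. If $R\ge0$, a spinor zero mode is therefore covariantly constant, and so it vanishes. A Dirac field of any positive mass thus has $\kappa=4a=11/90$ on the throat (2.2).

A vector zero mode is closed and coclosed. On the simply connected throat it equals $d\phi$, where $\phi$ is harmonic and has a limit at each end. By the maximum principle $\phi$ is a combination of $1$ and $\tanh v$. The form $d\tanh v$ decays as $|y|^{-3}$ and is a zero mode, so $n_1=1$. A Proca field has $4a=7/10$, and hence

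$$
Z_{\rm Proca}(M_\epsilon)=\epsilon^{-3/10+o(1)}\to\infty. \tag{4.5}
$$

This local boson field enhances the very transition considered in [3].

## 5. Beyond the one-loop approximation

Give the scalars and Dirac fields of Sect. 4 arbitrary cubic, quartic and Yukawa interactions. Assume $n_{1/2}=0$, as holds when $R\ge0$ on $B$.

We expand in the couplings, using a local covariant subtraction scheme at a fixed scale $\mu$. Two standard properties of such schemes are needed [15]. Subtractions act only where vertices coincide, and they depend smoothly on the local metric and masses. Under a constant rescaling of lengths by $\rho_0$, they obey dimensional analysis up to a polynomial in $\ln\mu\rho_0$.

Since $n=0$, Sect. 4 gives $\tilde F\ge\lambda_0$. Elliptic estimates then bound the kernel $\tilde G$ of $\tilde F^{-1}$ and its derivatives, uniformly in $\epsilon$, at $\tilde g$-distances bounded away from zero. Near the diagonal they give the same bounds, to any prescribed order, after subtraction of a local parametrix. The Green's function of $F$ is

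$$
G(x,x')=\rho(x)^{-1}\,\tilde G(x,x')\,\rho(x')^{-1}.
$$

The spinor propagator is obtained by applying the first-order Dirac operator to either argument of $G$. At separated points it is therefore bounded both by $C\rho(x)^{-2}\rho(x')^{-1}$ and by $C\rho(x)^{-1}\rho(x')^{-2}$. It is then also bounded by their geometric mean, $C\rho(x)^{-3/2}\rho(x')^{-3/2}$. So each end of each propagator carries its canonical power of the local scale.

Cover $M_\epsilon$ by $O(L)$ cells of fixed $\tilde g$-size, with a uniformly smooth partition of unity. A vacuum graph with $V$ vertices splits into $O(L^V)$ terms, in each of which every vertex lies in a given cell. Group neighboring occupied cells into clusters. Each cluster has a $\tilde g$-diameter bounded in terms of $V$, so $\rho$ is comparable on it to a constant $\rho_0$.

In each cluster measure lengths and fields in units of its own $\rho_0$. The rescaled metrics, masses, propagators between clusters and regular parts of propagators within clusters are uniformly bounded with their derivatives. A vertex of dimension $\Delta\le4$ acquires the bounded factor $\rho_0^{4-\Delta}$. All subtractions act within clusters, and they produce polynomials in $\ln\mu\rho_0=O(L)$.

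Each renormalized graph is thus bounded by a power of $L$. The term of order $j$ in the couplings satisfies

$$
|Z^{(j)}(M_\epsilon)|\le C_j\,|\ln\epsilon|^{p_j}\,Z_{\text{one-loop}}(M_\epsilon). \tag{5.1}
$$

If $\kappa>0$, every order vanishes at least as fast as $\epsilon^{\kappa-o(1)}$. No finite loop order removes the suppression in these theories.

## 6. The criterion for suppression of all topologies

From now on $N_P=0$. Since $\sigma\ge0$ and $n_{1/2}\ge0$, equation (2.4) gives

$$
\kappa\ \ge\ c\,w+2a\,(2k-\chi), \tag{6.1}
$$

with equality for scalar-flat bubbles.

Let $b_1$ and $b_2$ be the Betti numbers of $\hat B$, so that $\chi=2-2b_1+b_2$. If $b_2=0$, then

$$
\kappa\ge4a\,(k-1+b_1). \tag{6.2}
$$

Every pinch and every handle therefore costs at least $\epsilon^{4a}$, whatever the shape of the stable bubble. Two-cycles enter (6.1) with the opposite sign and must be compensated by Weyl curvature.

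We call $B$ *admissible*, or of positive Yamabe type, if $-\Box+R/6$ is positive on $\hat B$. This is the condition for a conformally coupled scalar to be stable there, and it holds for all bubbles with $R\ge0$.

Conversely, take a closed manifold on which this operator is positive and which is conformally flat near a point. Multiplying its metric by the square of the Green's function with a pole at that point gives a one-ended scalar-flat bubble [6]. Indeed, in flat coordinates $z$ the Green's function is proportional to $|z|^{-2}$ plus a smooth term, and the inversion $y=z/|z|^2$ gives $\nu=O(|y|^{-2})$.

We need three known results for a closed oriented four-manifold of positive Yamabe type. Write $w=w_++w_-$ for the self-dual and anti-self-dual parts. Then $w_+-w_-=3\tau$, where $\tau=b_+-b_-$ is the signature.

1. $w\ge2\chi-4$, with equality only for the conformally round sphere [11].
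2. $w\ge\chi$, unless the manifold is diffeomorphic to $S^4$ [16].
3. If $b_+>0$, then $w_+\ge\frac13(2\chi+3\tau)$ [17].

**Sufficiency of $c\ge a$.** Rewrite (6.1) as

$$
\kappa\ge(c-a)\,w+a\,(w-2\chi+4)+4a\,(k-1).
$$

By the first result all three terms are nonnegative on an admissible bubble. The last two vanish together only if $k=1$ and $\hat B$ is the round sphere. Hence $\kappa>0$ for every nontrivial admissible bubble.

**A uniform bound.** For $k\ge2$ the same inequality gives $\kappa\ge4a$. For a nontrivial admissible bubble with $k=1$ we claim that

$$
w\ge\Phi(\chi)\equiv\max\{0,\ \chi,\ \tfrac53\chi-2,\ 2\chi-4\}.
$$

The first two results prove this except at $\chi=4,5$. In these cases, if $b_+$ and $b_-$ are both positive, the third result applied to both orientations gives $w\ge\frac43\chi$. Otherwise $|\tau|=b_2\ge\chi-2$, and $w\ge3|\tau|\ge\frac43\chi$ again. Since $\frac43\chi\ge\frac53\chi-2$ here, the claim follows.

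The function $c\,\Phi(\chi)-2a(\chi-2)$ is convex and piecewise linear, with corners at $\chi=0,3,6$. For $c\ge a$ its minimum is attained at a corner. Thus every nontrivial admissible bubble has

$$
\kappa\ \ge\ \min\{4a,\ 3c-2a,\ 8(c-a)\}. \tag{6.3}
$$

For $c\ge\frac65a$ the last entry can be dropped. The value $4a$ is attained by the throat (2.2). For bosonic matter the value $3c-2a$ is approached by the bubble built from the Fubini-Study metric on $CP^2$, which has $w=\chi=3$. To bring that metric into our class, flatten it in a small ball by a cutoff in normal coordinates. The curvature stays bounded, so $w$ and the lowest eigenvalue of $-\Box+R/6$ change arbitrarily little.

**Necessity of $c\ge a$.** We construct admissible bubbles with $w/\chi\to2$. The building block is the Gibbons-Hawking space with $p$ centers [18], which is used in a related gluing construction in [19]. It is Ricci-flat and spin, has Euler number $p$, and approaches $\mathbb R^4/\mathbb Z_p$ with metric corrections $O(r^{-4})$. The Gauss-Bonnet theorem gives $w=2(p-1/p)$ for this space.

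Cut off the corrections in $r_0<r<2r_0$, and truncate the space at $r_1=3r_0$. The curvature in the cutoff shell is $O(r_0^{-6})$. Multiply the metric by a positive function equal to $r^{-2}$ near the boundary, which makes it a product there, and double it across the boundary. The result is a closed spin manifold $X_p$ with a conformally flat region, and

$$
\chi=2p,\qquad w=4(p-1/p)+o(1)\quad (r_0\to\infty).
$$

The lowest eigenfunction of $-\Box+R/6$ on $X_p$ is even under the reflection. It therefore suffices to prove positivity of the quadratic form on one half. In the metric before the conformal rescaling, this form is

$$
\int_{r<r_1}\Big(|\nabla\phi|^2+\frac R6\phi^2\Big)+\frac1{r_1}\oint_{r=r_1}\phi^2. \tag{6.4}
$$

Along each radius we have the identity

$$
\int_{r_0}^{r_1}r^3\phi'^2\,dr+r_1^2\phi(r_1)^2=\int_{r_0}^{r_1}r\,\big[(r\phi'+\phi)^2+\phi^2\big]dr+r_0^2\phi(r_0)^2.
$$

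The gradient and surface terms of (6.4) thus dominate $Cr_0^{-2}\int_{r_0<r<r_1}\phi^2$. The scalar curvature vanishes outside this shell and is $O(r_0^{-6})$ inside it. So (6.4) is positive for large $r_0$.

Now form the one-ended scalar-flat bubble with $\hat B=X_p$. It satisfies (4.1) for every $\xi$ and has no spinor zero modes. Equality holds in (6.1), and

$$
\kappa=4(p-1)\Big(c-a+\frac cp\Big)+o(1)\qquad(r_0\to\infty). \tag{6.5}
$$

If $c<a$, this is negative for all $p\ge2$ with $p>c/(a-c)$ and sufficiently large $r_0$. This completes the proof of the criterion.

For $c<a$ the exponent is in fact unbounded below. A negative exponent makes $Z$ diverge whenever the CFT sector has nonzero statistical sums on $M$ and $X_p$. This is the case for free conformal scalars, Weyl spinors and Maxwell fields with $M=S^4$: there are no scalar or spinor zero modes, and the Maxwell flux sum has positive terms.

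For example, the free field content of the Standard Model (4 scalars, 45 Weyl spinors and 12 vectors) has $a=1991/720$ and $c=1698/720$. It suppresses all admissible pinches and handles, but enhances the bubble $X_6$, for which $\kappa\to-5/18$. The $\mathcal N=4$ Yang-Mills theory has $c=a=\frac14\dim G$ and lies exactly at the threshold, on the suppressing side.

**Bubbles without a curvature restriction.** In terms of the traceless Ricci tensor $S_{\mu\nu}$, the integrand of (1.2) equals

$$
(c-a)\,W^2+2a\,S_{\mu\nu}S^{\mu\nu}+(\sigma-a/6)\,R^2.
$$

If $c\ge a$ and $\sigma\ge a/6$, then $A(B)>0$ unless $B$ is an Einstein space. An Einstein bubble is Ricci-flat because its curvature decays, and is then $\mathbb R^4$ by Bishop-Gromov volume comparison. In particular, $N_0\ge1$ massive minimally coupled scalars and $N_D$ massive Dirac fields with $29N_0\ge11N_D$ suppress *every* non-flat bubble.

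For $\sigma<a/6$ positivity of $A$ requires some restriction on $B$. To see this, take finite covers of a closed hyperbolic manifold and open an end conformally inside a fixed ball. Then $A=(12\sigma-2a)\chi+{\rm const}$, which tends to $-\infty$ with the degree of the cover.

## 7. Discussion and conclusions

The exact rate explains the discrepancy between the two mechanisms of [3]. For the pinched $S^1\times S^3$ the conformal period is $\eta=2L+O(1)$, and a conformal scalar formally has

$$
\tilde Z=\prod_{j\ge1}\big(2\sinh\tfrac12j\eta\big)^{-j^2}.
$$

The homogeneous mode $j=1$ contributes a factor of order $\epsilon$, which in $D$ dimensions becomes $\epsilon^{(D-2)/2}$. This is the power given by the junction factor $G(x,x)^{-1/2}$ when the cutoff is set at the throat size. The junction condition thus reproduces one term of the zero-point sum. All other harmonics contribute too, and their covariantly renormalized total is the exponent $4a=1/90$ rather than $1$.

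The same observation checks (4.5). At short distances a Proca field has the modes of a Maxwell field and a scalar, except that the Gauss law removes the homogeneous scalar mode. This lowers the exponent from $7/10$ by one.

It also shows that the divergence of $G(x,x)$ alone does not imply suppression in the limit of smooth geometries. In odd dimensions a conformal scalar has no anomaly and no Casimir energy on the cylinder, so its statistical sum on the pinched $S^1\times S^{D-1}$ tends to 1.

The results have definite limits. They concern the matter weight of a bubble of fixed shape shrinking to regular points. Graviton loops and the measure on bubble moduli are not included, which is the usual approximation for a large number of matter species. The result for interacting CFTs rests on the properties stated in Sect. 3. The bound (5.1) holds order by order; it does not control the sum of the series, and it does not cover gauge interactions away from a fixed point.

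Within these limits, the exclusion of no-boundary instantons reached by pinching extends to massive and nonconformal scalars and spinors, to all orders in their scalar and Yukawa couplings, and to strongly coupled CFTs. It extends from pinches to handles for all such matter, and to all admissible topologies precisely when $c\ge a$.
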